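# Counting Sources Below the Detectability Limit in Large Arrays with Unknown Noise Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of $N$ sensors records $T$ snapshots of finitely many sources in Gaussian noise of unknown temporal covariance, with $N/T\to c>0$. Vinogradova, Couillet and Hachem showed how to count the sources, and estimate their powers, when these powers exceed the limit at which isolated eigenvalues appear. We replace this condition by a necessary and sufficient one. Sources lying as much as $\delta_T$ *below* the limit can be counted consistently from the sample eigenvalues if and only if $\delta_T\log T\to0$. In the resulting window of width $1/\log T$, we determine the exact minimax detection probability. We also estimate the right edge of the noise spectrum at the optimal rate $\log T/T$, with the optimal constant. Both constants are given by the derivative of a harmonic measure.

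## I. Introduction

### A. Motivation

Consider the $N\times T$ observation matrix
$$Y_T=H_TS_T^{\mathsf H}+W_TR_T^{1/2}.\tag{1}$$
Here $H_T\in\mathbb C^{N\times K}$ is an unknown channel, $S_T$ contains the symbols of $K$ sources, $W_T$ is white Gaussian noise, and $R_T$ is an unknown covariance matrix. No noise-only samples are available. The receiver wants to find $K$ and the source powers.

Vinogradova, Couillet and Hachem [1, Theorems 3 and 4] solved this problem for powers above a detectability limit, which is the phase transition of [2] for model (1). Each such source creates an isolated sample eigenvalue, and their method counts these eigenvalues. They also left open the estimation of the spectral edge and of its Tracy–Widom scale, which are needed to calibrate a largest-eigenvalue test. This article determines how weak the sources can actually be, and how accurately the edge can be estimated.

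### B. Literature review

For unknown noise, the Tracy–Widom theorems of [3], [4] led to tests based on ratios of eigenvalue spacings [5], [6]. Recent methods include spacing tests with an estimated scale [7], a multiplier bootstrap for the edge [8], and the estimator of [9]. These methods are designed for sources above the transition. When $R_T$ is known to be Toeplitz, the data can instead be whitened [10].

When the noise spectrum is known, possibly up to scale, linear spectral statistics have nontrivial power below the transition [11], [12]. Critical spikes in white noise are studied in [13], [14]. These results do not cover an unknown $R_T$. A source changes a linear statistic by a bounded amount, and a small change of the noise spectrum changes it by far more.

Let $p_T^\star$ denote the detectability limit. We prove the following.

- Sources with powers at least $p_T^\star-o(1/\log T)$ can be counted, and their powers estimated, although they need not create isolated eigenvalues (Theorem 1).
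- For powers $p_T^\star-\tau_i/\log T$, the minimax detection probability has an explicit limit below one (Theorem 2). The range in Theorem 1 is therefore optimal.
- The edge can be estimated with error $O_P(\log T/T)$, far below the Tracy–Widom scale $T^{-2/3}$, and we identify the optimal constant (Theorem 3).

Our procedures use free cumulants of logarithmic or slightly higher order. Estimating population moments from sample spectra is an established idea [15], [16]. So are lower bounds by moment matching [17] and the role of harmonic measure in analytic continuation [18]. Our likelihood analysis adapts the eigenvector moment flow of [19] and the advection equation of [20].

Section II gives the assumptions and the random matrix tools. Section III treats counting and power estimation, and Section IV treats optimality. Technical proofs are in the appendix.

*Notations:* $C$ and $\gamma$ are large and small positive constants that may change from line to line. "Polylogarithmic" means at most $(\log T)^C$. We write $\|f\|_E=\sup_E|f|$, $\Phi$ for the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. For nonreal $z,z'$, the symbol $O_z(x)$ denotes a quantity bounded by $x$ times a fixed polynomial in $|z|,|z'|,|\Im z|^{-1},|\Im z'|^{-1}$. Covariances are bilinear. Consistency means convergence in probability.

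## II. Assumptions and preliminary results

### A. The noise

**Assumption 1.** $c_T=N/T\to c\in(0,\infty)$, and $W_T$ has independent $\mathcal{CN}(0,1/T)$ entries.

**Assumption 2.** The eigenvalues of $R_T$ lie in a fixed interval $I=[a,b]$, with $0\le a<b$. Their empirical measure $\nu_T$ converges weakly to $\nu$, and $c<\int t^2(b-t)^{-2}\nu(dt)\le\infty$.

Assumptions 3 and 4 of [1] imply Assumption 2, with $I$ a slight enlargement of $\operatorname{supp}\nu$. For nonwhite ARMA noise one may take $I=\operatorname{supp}\nu$. Define
$$D=\Big\{\zeta\in\mathbb C:\int_{t>0}\frac{t^2\,\nu(dt)}{|\zeta-t|^2}>c\Big\},\qquad \xi=\sup(D\cap\mathbb R),\qquad \mathcal D=\overline D\cup[0,\xi],$$
$$\psi(\zeta)=\zeta+\frac1c\int\frac{\zeta t}{\zeta-t}\,\nu(dt),\qquad \mathsf p(\zeta)=c\Big(\int\frac{\nu(dt)}{\zeta-t}\Big)^{-1}.$$
The set $D$ is open, symmetric about $\mathbb R$, and contains $[b,\xi)$. It meets each vertical line in an interval, and its boundary is analytic away from $I$. Since $|\zeta-t|^2=(|\zeta|-t)^2+2t(|\zeta|-\Re\zeta)$, the maximum of $|\zeta|$ on $\mathcal D$ is attained only at $\xi$, and it is nondegenerate along $\partial D$. Also $\psi'(\xi)=0<\psi''(\xi)$.

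A subscript $T$ means that $(c,\nu)$ is replaced by $(c_T,\nu_T)$. The detectability limit and the edge are
$$p_T^\star=\mathsf p_T(\xi_T),\qquad e_T=\psi_T(\xi_T).$$
In the notation of [1], $\xi=-1/(cm_b)$ and $p_T^\star\to p_{\rm lim}$.

### B. The signal

**Assumption 3.** $K$ is fixed and at most a known integer $L$. The matrix $H_T$ is deterministic with bounded norm. The entries of $\sqrt T S_T\in\mathbb C^{T\times K}$ are i.i.d. and independent of $W_T$. Their law is fixed, with mean zero, unit variance and finite fourth moment.

The powers $p_1\ge\dots\ge p_K$ are the eigenvalues of $H_T^{\mathsf H}H_T$ and may depend on $T$. We set $p_i=0$ for $i>K$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $c_T^{-1}Y_TY_T^{\mathsf H}$. A possibly randomized procedure is *spectral* if it uses only these eigenvalues, as the counting and power estimators of [1] do.

### C. Reduction to a Wishart matrix

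Throughout, $X$ is an $N\times T$ matrix and $X_0$ an independent $N\times K$ matrix, both with independent $\mathcal{CN}(0,1/N)$ entries. Write
$$c_T^{-1/2}Y_T=UB^{\mathsf H}+XR_T^{1/2},\qquad U^{\mathsf H}U=I_K,\quad B=c_T^{-1/2}S_T(H_T^{\mathsf H}H_T)^{1/2}.$$
By unitary invariance we may take $U=X_0(X_0^{\mathsf H}X_0)^{-1/2}$, so that $\|U-X_0\|=O_P(T^{-1/2})$. Mirsky's inequality then gives a coupling such that
$$\sum_i|\lambda_i-\lambda_i(M)|=O_P(T^{-1/2}),\qquad M\overset{d}{=}X\Sigma X^{\mathsf H},\quad \Sigma=R_T+BB^{\mathsf H}.\tag{2}$$

Let $\sigma_1\ge\dots\ge\sigma_T$ be the eigenvalues of $\Sigma$, and put $\ell_i=\sigma_i\vee b$. For $\ell>b$, the number of $\sigma_i$ above $\ell$ equals the number of eigenvalues above one of
$$B^{\mathsf H}(\ell-R_T)^{-1}B=H_T^{\mathsf H}H_T/\mathsf p_T(\ell)+O_P(T^{-1/2}).$$
Hence, for fixed $b_1\in(b,\xi)$, with probability tending to one, $\|\Sigma\|\le C$ and
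$$\mathsf p_T(\ell_i\vee b_1)=p_i\vee\mathsf p_T(b_1)+O(T^{-1/3}).\tag{3}$$
We condition on $S_T$ and treat $\Sigma$ as a deterministic matrix with these properties.

Let $\bar\Sigma$ have eigenvalues $\sigma_i\wedge b$. By interlacing, replacing $R_T$ with $\bar\Sigma$ changes $\xi_T$, $e_T$ and $p_T^\star$ by $O(1/T)$. In the proofs, quantities with subscript $T$ refer to $\bar\Sigma$.

For any bounded sequence $\Sigma\ge0$ with spectral measure tending to $\nu$, define $\psi_\Sigma$ and $\mathcal D_\Sigma$ from $c_T$ and that spectral measure. Put
$$\Theta(\zeta,\zeta')=\frac1N\sum_j\frac{\sigma_j^2}{(\zeta-\sigma_j)(\zeta'-\sigma_j)},\qquad \Gamma=-\log(1-\Theta)=-\log\frac{\psi_\Sigma(\zeta)-\psi_\Sigma(\zeta')}{\zeta-\zeta'}.$$
Let $\mu$ be the Marchenko–Pastur approximation of the spectral measure of $M$, and let $J$ be the convex hull of its support. By [21], [22], $\psi_\Sigma$ maps $\mathbb C\setminus\mathcal D_\Sigma$ conformally onto $\mathbb C\setminus J$. Its inverse $\zeta(z)$ satisfies $1/\zeta(z)=\int(z-x)^{-1}\mu(dx)$.

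For bounded $z,z'$ in the upper half-plane, with images $\zeta,\zeta'$, we have $\Theta(\zeta,\bar\zeta)<1$ and $\Theta(\zeta',\bar\zeta')<1$. Therefore
$$\Re(1-\Theta(\zeta,\zeta'))\ge\frac1{2N}\sum_j\sigma_j^2\Big|\frac1{\zeta-\sigma_j}-\frac1{\bar\zeta'-\sigma_j}\Big|^2\ge\frac{|\zeta-\bar\zeta'|^2}C.\tag{4}$$
In particular $|\zeta-\zeta'|\le C|z-z'|^{1/3}$. Implicit differentiation gives
$$\partial_{\sigma_j}\frac N{\zeta(z)}=-\partial_z\frac1{\zeta(z)-\sigma_j},\qquad \partial_{\sigma_j}\zeta(z)=O_z(1/T).\tag{5}$$

The next lemma is a quantitative Gaussian form of [23]. It is proved in Appendix A by the methods of [24], [25].

**Lemma 1.** *Let $\Lambda(z)=\sum_i\log(z-\lambda_i(M))$, $\zeta=\zeta(z)$ and $\zeta'=\zeta(z')$. Then*
$$\mathbb E\Lambda'(z)=\frac N\zeta+O_z(T^{-1/2}),\qquad \partial_{\sigma_j}\mathbb E\Lambda(z)=\frac{-1}{\zeta-\sigma_j}+O_z(T^{-3/2}),$$
$$\operatorname{Cov}(\Lambda'(z),\Lambda(z'))=\partial_z\Gamma(\zeta,\zeta')+O_z(T^{-1/2}).$$
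*If $g$ is real, smooth and supported in a fixed compact set, then $Z=\operatorname{tr}g(M)-\mathbb E\operatorname{tr}g(M)$ satisfies $|\mathbb Ee^{\imath xZ}-e^{-x^2\operatorname{Var}Z/2}|\le Cx^2\|g\|_{C^2}^2/T$.*

We transfer these estimates to smooth $g$ by the Helffer–Sjöstrand formula. An error $O_z(x)$ becomes $O(x\|g\|_{C^r})$ for a fixed $r$. Suppose $g=\chi P$, where $P$ is analytic and the cutoff $\chi$ equals one near an interval outside which the main term is analytic. Then Stokes' formula turns the main term into the corresponding contour integral of $P$ around that interval.

## III. Source counting and power estimation

### A. A statistic built on free cumulants

Clip the largest eigenvalues by setting $\tilde\lambda_i=\lambda_i\wedge\lambda_{L+1}$, and let $\tilde G(z)=N^{-1}\sum_i(z-\tilde\lambda_i)^{-1}$. Near infinity, the inverse of $1/\tilde G$ has the form $\zeta+\sum_{k\ge1}\hat r_k\zeta^{1-k}$. The coefficients $\hat r_k$ are the free cumulants of the clipped spectrum. For a polynomial $f=\sum f_k\zeta^k$, define
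$$\mathcal T(f)=Tf_0+N\sum_{k\ge1}f_k\hat r_k.$$
With $d_T=e^{-\sqrt{\log T}}$, define also $\hat\ell_i=1/\tilde G(\lambda_i+d_T)$ for $i\le L+1$, and $\hat\xi=\hat\ell_{L+1}$.

Call $f$ *$A$-tame* if $|f|\le(\log T)^A$ within distance $(\log T)^{-A}$ of $\mathcal D_T$. Put $[f]=\|f\|_I+\int_I|f'|$. For real $f$ we have $[f]\le(1+2\deg f)\|f\|_I$. For $\ell>\xi_T$, let $\ell^*\in(\|\bar\Sigma\|,\xi_T)$ solve $\psi_T(\ell^*)=\psi_T(\ell)$, and set
$$f^\sharp(\ell)=\begin{cases}f(\ell),&\ell\le\xi_T,\\ 2f(\xi_T)-f(\ell^*),&\ell>\xi_T.\end{cases}$$

**Proposition 1.** *Under Assumptions 1–3, the following hold for each fixed $A$.*

1. *For $i\le L+1$, $\lambda_i=\psi_T(\ell_i\vee\xi_T)+O_P(T^{-\gamma})$ and $\hat\ell_i=\ell_i\vee\xi_T+O_P(\sqrt{d_T})$.*
2. *With probability tending to one, $|\mathcal T(f)-\operatorname{tr}f(\bar\Sigma)|\le(\log T)^C$ simultaneously for all $A$-tame $f$.*
3. *For deterministic, real, $A$-tame $f$,*
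$$\mathcal T(f)=\operatorname{tr}f(\bar\Sigma)+\sum_{i\le K}f^\sharp(\ell_i)+Z(f)+O([f])+o_P(1).$$
*Here $Z(f)$ is a centered statistic as in Lemma 1, with polylogarithmic $C^2$ norm, and*
$$\operatorname{Var}Z(f)=\frac1\pi\int_{D_T}|f'|^2\,d^2\zeta+O(\|f\|_{D_T}[f])+o(1).\tag{6}$$

*Proof.* See Appendix B. ∎

Thus a polynomial of size $o(1/T)$ on $I$ removes the unknown noise from the mean. If it equals one at $\xi_T$ and has small Dirichlet integral, it counts the sources near the limit.

### B. The estimators

Let $(\log T)^{-2}\le\delta_T=o(1/\log T)$ and $m_T=(\delta_T\log T)^{-1/3}$. Define
$$k_1=\lceil m_T\log T\rceil,\quad k_2=\lceil m_T^2\log T\rceil,\quad h_T=\sum_{k=k_1}^{k_2}\frac1k,\quad F(x)=\frac1{h_T}\sum_{k=k_1}^{k_2}\frac{x^k}k.$$
Let $\hat K$ be the integer nearest to
$$\mathcal T\big(F(\cdot/\hat\xi)\big)-\sum_{i\le L}\big(1-F(\hat\xi/\hat\ell_i)\big),\tag{7}$$
and let $\hat p_i=\hat\ell_i^2/\big(\lambda_i+(c_T^{-1}-1)\hat\ell_i\big)$. These estimators use no information on the noise, not even $I$.

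**Theorem 1.** *Under Assumptions 1–3, suppose that no $p_i$ lies in $(p_T^\star-1/\log T,\ p_T^\star-\delta_T)$. Then*
$$\mathbb P\big(\hat K=\#\{i:p_i\ge p_T^\star-\delta_T\}\big)\to1,$$
*and $\hat p_i-p_i\vee p_T^\star\to0$ in probability for $i\le L$. In particular, if $p_K\ge p_T^\star-\delta_T$, then the number of sources and all their powers are estimated consistently.*

*Proof.* The polynomial $f=F(\cdot/\xi_T)$ is tame because $\mathcal D_T\subset\{|\zeta|\le\xi_T\}$. Since $m_T\to\infty$, both $T\|f\|_I$ and $[f]$ tend to zero. By (6),
$$\operatorname{Var}Z(f)\le\frac1\pi\int_{|\zeta|<\xi_T}|f'|^2+o(1)=\frac1{h_T}+o(1)\to0.$$
With probability tending to one, $F(\cdot/\hat\xi)-f$ is $d_T^{1/3}$ times a tame polynomial and is $o(1/T)$ on $I$. By Proposition 1, (7) therefore equals
$$\sum_{i:\,\ell_i\le\xi_T,\ i\le K}F(\ell_i/\xi_T)+\sum_{i:\,\ell_i>\xi_T}\big(1-F(\ell_i^*/\xi_T)+F(\xi_T/\ell_i)\big)+o_P(1).$$

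By (3), a term of the first sum is $1-O(k_2\delta_T)=1-o(1)$ if $p_i\ge p_T^\star-\delta_T$. It is at most $e^{-m_T/C}$ if $p_i\le p_T^\star-1/\log T$.

In the second sum put $d=\ell_i-\xi_T$. For small $d$ we have $\ell_i^*=\xi_T-d+O(d^2)$, so
$$|(\ell_i^*/\xi_T)^k-(\xi_T/\ell_i)^k|\le Ckd^2e^{-kd/C}\le C/k.$$
For $d$ bounded below, both powers are exponentially small in $k$. Each term of the second sum thus tends to one.

The claim on $\hat p_i$ follows from (3), Proposition 1(1), and the identity $\mathsf p_T(\ell)=\ell^2/(\psi_T(\ell)+(c_T^{-1}-1)\ell)$. ∎

## IV. Optimal performance near the detectability limit

### A. Main results

Let $\omega(\zeta)$ be the probability that planar Brownian motion started at $\zeta\in D$ hits $I$ before leaving $D$. This harmonic measure is positive in $D$ near $\xi$ and vanishes on the analytic boundary there. By Hopf's lemma,
$$\kappa=-\omega'(\xi)\in(0,\infty),$$
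where the derivative is taken along the real axis.

Let $\mathcal R$ be the set of sequences $(R_T)$ satisfying Assumption 2 with the given $I$ and $\nu$. Fix $K\ge1$, numbers $0<\tau_1\le\dots\le\tau_K$, and $\alpha\in(0,1)$. A test $\phi_T$ has *level* $\alpha$ if $\limsup\mathbb E\phi_T\le\alpha$ for $H_T=0$ and every $(R_T)\in\mathcal R$. Its *guaranteed power* is the infimum of $\liminf\mathbb E\phi_T$ over $(R_T)\in\mathcal R$ and bounded $(H_T)$ such that
$$p_i\ge p_T^\star-\tau_i/\log T,\qquad i=1,\dots,K.\tag{8}$$

**Theorem 2.** *Under Assumptions 1–3, put $\theta_i=\tau_i/\mathsf p'(\xi)$ and*
$$v^2=\int_\kappa^\infty\Big(\sum_{i=1}^Ke^{-\theta_ix}\Big)^2\frac{dx}x.$$
*The supremum of the guaranteed power over spectral tests of level $\alpha$ is*
$$\Phi(v-z_\alpha).$$
*It is approached by tests that know $I$ but not $\nu$. If the symbols are circular Gaussian, the supremum over all tests based on $Y_T$ is the same.*

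**Corollary 1.** *There is a spectral estimator of $K\le L$, $L\ge1$, that is consistent for all $(R_T)\in\mathcal R$ and all bounded powers at least $p_T^\star-\delta_T$, where $\delta_T\ge0$, if and only if $\delta_T\log T\to0$.*

*Proof.* For sufficiency, apply Theorem 1 with $\delta_T\vee(\log T)^{-2}$. For necessity, suppose $\delta_T\log T\ge\tau>0$ along a subsequence. A consistent estimator would give a test of level $\alpha$ and power one against (8) with $K=1$. The converse in Theorem 2, whose proof applies along every subsequence, excludes this. ∎

The same constant $\kappa$ settles the edge estimation problem of [1].

**Theorem 3.** *Under Assumptions 1–3, put $\varsigma=\xi^2\kappa/\sqrt2$.*

1. *For every $\epsilon>0$ there are spectral estimators $\hat e$ and $\hat\varpi$, which know $I$ but not $\nu$, such that for arbitrary bounded source powers*
$$\hat e-e_T=O_P\Big(\frac{\log T}T\Big),\qquad \hat\varpi^3\overset{\mathcal P}\longrightarrow\tfrac12\xi^4\psi''(\xi).$$
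*If $K=0$, then $\limsup\mathbb P(N|\hat e-e_T|>x\log T)\le2\Phi(-x/(\varsigma+\epsilon))$ for all $x>0$.*
2. *Let $K=0$. For every estimator $\tilde e$ based on $Y_T$ and every $x>0$, some sequence in $\mathcal R$ satisfies $\liminf\mathbb P(N|\tilde e-e_T|>x\log T)\ge2\Phi(-x/\varsigma)$.*

When $K=0$ and $a>0$, the results of [3], [4] state that $N^{2/3}(\lambda_1-e_T)/(\xi^4\psi''(\xi)/2)^{1/3}$ converges to the complex Tracy–Widom law. By Theorem 3, so does the observable quantity $N^{2/3}(\lambda_1-\hat e)/\hat\varpi$.

**Remark 1.** Let $\nu$ be the unit mass at $1$ and $I=[1-d,1+d]$, with $d\le1$ and $k=d\sqrt c<1$. Then $D$ is a disc, $\mathsf p'(\xi)=c$, and the harmonic measure of a slit in a disc gives
$$\frac{\sqrt c}\kappa=(1-k^2)\int_k^1\frac{dx}{\sqrt{(x^2-k^2)(1-k^2x^2)}}.$$

### B. Proof of the direct parts

We replace $\zeta/\xi_T$ in Theorem 1 by a polynomial adapted to $I$.

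**Lemma 2.** *The constant $\kappa$ is continuous in $(c,\nu,I)$, with the weak topology on $\nu$. For every $\epsilon>0$ there are a real polynomial $q$ and $s>0$ such that $\tilde q=q/q(\xi)$ satisfies*
$$|\tilde q|<1\ \text{ on }\mathcal D\setminus\{\xi\},\qquad s\log\|\tilde q\|_I<-1,\qquad 0<s\tilde q'(\xi)<\kappa+\epsilon.$$
*The same $q$ and $s$ work for all pairs in a neighborhood of $(c,\nu)$.*

*Proof.* See Appendix C. ∎

Put $q_T=q/q(\xi_T)$, $\beta=\tilde q'(\xi)$ and $n=\lceil s\log T\rceil$. Then $\|q_T\|_I^n\le T^{-1-\gamma}$. We use the two profiles
$$\mathsf a_1(x)=\mathbf 1_{x\ge s}\sum_ie^{-\beta\theta_ix},\qquad \mathsf a_2(x)=x\mathbf 1_{x<s},$$
and the polynomials $F_j(w)=\sum_{1\le k\le\log^2T}\mathsf a_j(k/\log T)\,w^k/k$. We claim that
$$\frac1\pi\int_{D_T}|(F_j\circ q_T)'|^2\to v_j^2:=\int_0^\infty\mathsf a_j(x)^2\frac{dx}x,\tag{9}$$
and that this integral concentrates at $\xi_T$.

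Indeed, $\pi^{-1}\int_{|w|<1}|F_j'|^2=\sum_k\mathsf a_j(k/\log T)^2/k\to v_j^2$. Also, locally uniformly on $\Re y<0$,
$$F_j'(1+y/\log T)/\log T\to\int_0^\infty\mathsf a_j(x)e^{xy}dx.$$
By Plancherel's theorem, the squared $L^2$ norm of this limit on the half-plane is $\pi v_j^2$. So sets $1+E/\log T$, with $E$ compact in the half-plane, carry all but an arbitrarily small part of the integral. For large $T$, the map $q_T$ on $D_T$ covers such a set exactly once. It covers the rest of the unit disc at most $\deg q$ times. This proves (9).

*The test.* Reject when $\mathcal T(F_1(q/q(\hat\xi)))>v_1z_\alpha$. The polynomial $f=F_1\circ q_T$ is tame, and $T\|f\|_I+[f]=O(T^{-\gamma})$. As in Theorem 1, we may replace $\hat\xi$ by $\xi_T$. By Proposition 1, Lemma 1 and (9), $\mathcal T(f)-\sum_if^\sharp(\ell_i)$ converges in law to $\mathcal N(0,v_1^2)$. The level is therefore $\alpha$.

Under (8), $\ell_i\ge\xi_T-(\theta_i+o(1))/\log T$. The function $f$ increases near $\xi_T$, and $|f|\le f(\xi_T)$ on $\mathcal D_T$. Hence
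$$\liminf\sum_if^\sharp(\ell_i)\ge\sum_i\int_0^\infty\mathsf a_1(x)e^{-\beta\theta_ix}\frac{dx}x=v_1^2.$$
The guaranteed power is at least $\Phi(v_1-z_\alpha)$. Finally, $v_1^2$ is the integral defining $v^2$ with lower limit $s\beta<\kappa+\epsilon$.

*The edge estimator.* Define
$$f_x(t)=\frac{xt}{x-t}\Big(1-\frac{q(t)^n}{q(x)^n}\Big),\qquad \hat\psi(x)=x+\frac{\mathcal T(f_x)}N,$$
$$\hat e=\min_{|x-\hat\xi|\le1/\log T}\hat\psi(x),\qquad \hat\varpi^3=\tfrac12\hat\xi^4\hat\psi''(\hat\xi),$$
where the minimum is over real $x$. For complex $x$ with $|x-\xi_T|\le3/\log T$, the polynomials $f_x$ are uniformly tame, and $\operatorname{tr}f_x(\bar\Sigma)=N(\psi_T(x)-x)+o(1)$. By Proposition 1(2) and Cauchy's formula, $\hat\psi-\psi_T$ and its first two derivatives are $O_P(T^{-1}\log^CT)$ for $|x-\xi_T|\le2/\log T$. This proves the claim on $\hat\varpi$. Since $\psi_T'(\xi_T)=0$ and $\psi''(\xi)>0$, it also gives $\hat e=\hat\psi(\xi_T)+o_P(1/T)$. With $f=f_{\xi_T}$, it follows that
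$$N(\hat e-e_T)=Z(f)+\sum_{i\le K}f^\sharp(\ell_i)+O_P(1).$$

Now $f=h\,(1+(\log T)F_2\circ q_T)$, where $h(t)=\xi_Tt(1-q_T(t))/(\xi_T-t)$ is a polynomial with bounded degree and coefficients, and $h(\xi_T)\to\xi^2\beta$. Thus $\|f\|_{\mathcal D_T}$ and $f^\sharp(\ell_i)$ are $O(\log T)$, while $[f]=O(1)$. Moreover $F_2\circ q_T\to0$ in $L^2(D_T)$. By (6) and (9),
$$Z(f)/\log T\overset{\mathcal L}\longrightarrow\mathcal N\big(0,\xi^4(s\beta)^2/2\big).$$
This gives Theorem 3(1), after decreasing $\epsilon$.

*Removing the knowledge of $\nu$.* Each procedure above keeps its level, and stays $\epsilon$-optimal, on a neighborhood of the pair $(c,\nu)$ for which it was designed. The pairs satisfying Assumption 2 form an open set in a metrizable space. Take a locally finite continuous partition of unity $(\chi_j)$ subordinate to these neighborhoods. For fixed $k$, Proposition 1(2) gives $c_T\hat r_k\to\int t^kd\nu$. Moment fitting therefore yields a weakly consistent estimator $\hat\nu$ supported on $I$. Use procedure $j$ with probability $\chi_j(c_T,\hat\nu)$. These probabilities converge to constants, finitely many of them nonzero, so the guarantees are preserved.

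### C. Proof of the converse parts

We first assume that $\nu$ is *regular*, meaning that $a>0$ and $\nu$ has a density bounded below on $I$. Let the eigenvalues of $R_T$ be the quantiles of $\nu$. We treat two cases together:

- **(D)** $\Sigma$ is as in (2), with $\ell_i=\xi_T-(\theta_i+o(1))/\log T$ for $i\le K$;
- **(E)** $K=0$ and $\Sigma=R_T$.

We build a path $(\Sigma_u)_{0\le u\le1}$ with $\Sigma_1=\Sigma$ and compute the likelihood ratio along it.

*Conformal coordinates.* Fix a small $\epsilon>0$ and let $I'=[a+\epsilon,b-\epsilon]$. Let $t_0=T^{-\gamma_0/4}$, where $\gamma_0>0$ is chosen in Appendix D. Here and in that appendix, $D_T,\xi_T,\psi_T,\zeta,\Gamma$ refer to $\bar\Sigma-t_0$. This moves $\xi_T$ only by $O(t_0)$.

Regularity gives $I\subset D$. Hence $\partial D$ is an analytic Jordan curve, and the curves $\partial D_T$ converge to it analytically. Let $\varphi$ map $D_T\setminus I'$ conformally onto $\{\varrho<|w|<1\}$, with $\varphi(\xi_T)=1$. By reflection, $\varphi$ extends conformally, with uniform bounds, to a fixed neighborhood of $\partial D_T$. From now on let
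$$n=\lfloor(1-\epsilon)\log T/\log(1/\varrho)\rfloor.$$
The function $\log|\varphi|/\log\varrho$ is the harmonic measure of $I'$. By Appendix C,
$$n\varphi'(\xi_T)/\log T\to\kappa_\epsilon,\qquad \kappa_\epsilon\to\kappa\quad(\epsilon\to0).\tag{10}$$

The function $\psi_T$ is real on $\partial D_T$. By (4), its only critical points there are the two real ones, and these are nondegenerate. Therefore, with $w=\varphi(\zeta)$,
$$\psi_T(\zeta)=\mathsf j(w+1/w),\tag{11}$$
where $\mathsf j$ is conformal on a fixed neighborhood of $[-2,2]$. Let $J_+=\mathsf j([-2,2])$.

*The path.* In case (D), put $\ell_i(u)=b+u(\ell_i-b)-t_0$ and $\alpha_i(u)=\varphi(\ell_i(u))$. Define
$$A_k(u)=\frac{\mathbf 1_{k>n}}k\sum_i\alpha_i(u)^k\quad\text{in (D)},\qquad A_k(u)=\frac{\sqrt2\,uB_0}n\,\mathbf 1_{\epsilon n<k\le n}\quad\text{in (E)},$$
where $B_0$ is a large constant. A dot denotes $\partial_u$. Let $h_u=\sum_k\dot A_k\varphi^{-k}$. In case (D), this series continues meromorphically as
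$$h_u=\sum_i\frac{\dot\alpha_i\,(\alpha_i/\varphi)^n}{\varphi-\alpha_i},$$
with residue $\dot\ell_i(u)$ at $\ell_i(u)$.

**Lemma 3.** *There is a smooth path with $\Sigma_1=\Sigma$ such that the eigenvalues $\sigma_j(u)$ of $\Sigma_u-t_0$ have the following properties. The first $K$ are the $\ell_i(u)$. Those lying in $I'$ at $u=1$ have speed at most $T^{-\epsilon/2}$. The others are constant. On a fixed neighborhood of $\partial D_T$,*
$$\mathcal V_u(\zeta):=\sum_j\frac{\dot\sigma_j}{\zeta-\sigma_j}=h_u(\zeta)+O(T^{-\gamma}).\tag{12}$$

*Proof.* For $g$ analytic near $I'$, let $\Omega_u(g)=(2\pi\imath)^{-1}\oint gh_u$ on a small contour around $I'$. Near $I'$ we have $|h_u|\le C\varrho^{-n}$. Shrinking the contour gives $|\Omega_u(g)|\le CT^{1-\epsilon}\|g\|_{I'}$.

Let $\mathcal J=\{j:\sigma_j(1)\in I'\}$ and $m=\lceil\log^2T\rceil$. Let $Q_u$ be the real polynomial of degree at most $m$ such that
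$$\sum_{j\in\mathcal J}Q_u(\sigma_j)P(\sigma_j)=\Omega_u(P)\qquad\text{whenever }\deg P\le m.$$
Solve $\dot\sigma_j=Q_u(\sigma_j)$, $j\in\mathcal J$, backward from $u=1$.

By Markov's polynomial inequality, a polynomial of degree $m$ exceeds half its maximum modulus on a subinterval of $I'$ of length $1/(Cm^2)$. As long as the eigenvalues have moved by less than $T^{-\epsilon/2}$, that subinterval contains at least $T/(Cm^2)$ of them. So $Q_u$ is well defined, and
$$\frac T{Cm^2}\|Q_u\|_{I'}^2\le\Omega_u(Q_u)\le CT^{1-\epsilon}\|Q_u\|_{I'}.$$
The speeds are thus at most $Cm^2T^{-\epsilon}$, and the solution exists on $[0,1]$.

Apply Cauchy's formula to $h_u$ between $I'$ and a curve $|\varphi|=1+1/C$, on which $h_u=O(T^{-\gamma})$. Near $\partial D_T$ it gives
$$h_u(\zeta)=\sum_i\frac{\dot\ell_i(u)}{\zeta-\ell_i(u)}+\Omega_u\Big(\frac1{\zeta-\cdot}\Big)+O(T^{-\gamma}).$$
On $I$, the function $t\mapsto1/(\zeta-t)$ is within $Ce^{-m/C}$ of a polynomial of degree $m$. The definition of $Q_u$ now yields (12). ∎

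In case (D), $\Sigma_0$ has its spectrum in $I$, so it is a possible noise covariance. In case (E), this holds for every $\Sigma_u$. All these spectral measures tend to $\nu$.

*The likelihood ratio.* Let $\mathsf f_u$ be the density of the nonzero eigenvalues of $X\Sigma_uX^{\mathsf H}$, with law $\mathbb P_u$. Define $\mathsf T_k$ near $J_+$ by $\mathsf T_k(\mathsf j(w+1/w))=w^k+w^{-k}$. Let $\chi$ be a cutoff around $J_+$ on the scale $(\log T)^{-6}$, and set
$$C_k=\operatorname{tr}(\chi\mathsf T_k)(M),\qquad \mathcal L_u=\sum_{k\le\log^3T}\dot A_k(u)C_k,\qquad V(u,u')=\sum_kk\dot A_k(u)\dot A_k(u').$$
These test functions have polylogarithmic $C^r$ norms. The terms with $k>\log^3T$ in $V$, and in $h_u$ on $|\varphi|\ge1$, are $O(e^{-\log^2T/C})$.

**Lemma 4.** *Put $\mathcal L_u^\circ=\mathcal L_u-\mathbb E_u\mathcal L_u$. If $\gamma_0$ is small enough, then uniformly in $u,u',u''$,*
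$$\operatorname{Cov}_u(\mathcal L_{u'},\mathcal L_{u''})=V(u',u'')+O(T^{-\gamma}),\qquad \|\partial_u\log\mathsf f_u-\mathcal L_u^\circ\|_{L^2(\mathbb P_u)}\le T^{-\gamma}.$$

*Proof.* See Appendix D. ∎

The lemma implies $\partial_u\mathbb E_u\mathcal L_{u'}=V(u,u')+O(T^{-\gamma})$. Moreover $\int_0^1V(u,u)^{1/2}du=O(\log\log T)$. In case (D), this follows from $V(u,u)^{1/2}\le\sum_i\dot\alpha_i/(1-\alpha_i^2)$. Hence $\mathbb E_0\int_0^1|\mathcal L_u^\circ|\,du=o(\log T)$. With $\gamma$ as in Lemma 4, the event $\mathcal E=\{\int_0^1|\mathcal L_u^\circ|du\le\frac\gamma2\log T\}$ has $\mathbb P_0$-probability tending to one.

Let $r_u=(\mathsf f_u/\mathsf f_0)\exp(-\int_0^u\mathcal L_{u'}^\circ du')$. Then
$$\mathbb E_0\big[\mathbf 1_{\mathcal E}|r_u-1|\big]\le T^{\gamma/2}\int_0^1\mathbb E_{u'}|\partial_{u'}\log\mathsf f_{u'}-\mathcal L_{u'}^\circ|\,du'\to0.$$
Writing $a_k=A_k(u)-A_k(0)$, we obtain under $\mathbb P_0$
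$$\log\frac{\mathsf f_u}{\mathsf f_0}=\sum_{k\le\log^3T}a_k(C_k-\mathbb E_0C_k)-\frac12\sum_kka_k^2+o_P(1).\tag{13}$$
By Lemmas 1 and 4, the first sum is asymptotically normal with variance $\sum_kka_k^2$.

*Detection.* In case (D) with $u=1$, (10) and a Riemann sum give
$$\sum_kka_k^2\to v_\epsilon^2:=\int_{\kappa_\epsilon}^\infty\Big(\sum_ie^{-\theta_ix}\Big)^2\frac{dx}x.$$
By the Neyman–Pearson lemma, a spectral test of level $\alpha$ has power at most $\Phi(v_\epsilon-z_\alpha)+o(1)$ at $\Sigma$. This holds for every sequence $\Sigma$ of type (D).

Now draw $H_T=X_0\operatorname{diag}(p_T^\star-\tau_i'/\log T)^{1/2}$, with $0<\tau_i'<\tau_i$. It is bounded and satisfies (8) with probability tending to one. Given $S_T$, the observation is exactly Wishart. By (3), its covariance is of type (D), with $\tau_i'$ in place of $\tau_i$, with probability tending to one. Averaging over $S_T$ and $X_0$ shows that the corresponding power bound holds for some deterministic $H_T$ satisfying (8). Let $\epsilon\to0$ and $\tau_i'\to\tau_i$.

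*Edge estimation.* In case (E), (13) is local asymptotic normality in the parameter $B_0u\in[0,B_0]$, with information $1-\epsilon^2$. Let $e(u)$ be the edge of $\Sigma_u$, attained at the critical point $x_u=\xi_T+O(T^{-\gamma})$. By (10) and (12),
$$\frac{N\dot e(u)}{\log T}=-\frac{x_u^2\,\mathcal V_u'(x_u-t_0)}{\log T}\to\frac{B_0\,\xi^2\kappa_\epsilon(1-\epsilon^2)}{\sqrt2}.$$
By the Hájek–Le Cam theorem [26, Chs. 8–9], the limiting minimax risk is at least that of the limiting Gaussian shift experiment. Letting $B_0\to\infty$ and then $\epsilon\to0$ gives $2\Phi(-x/\varsigma)$.

*General $\nu$.* Choose regular measures $\nu^{(m)}$ on $[a+1/m,b]$ converging to $\nu$. Their constants $\xi$, $\mathsf p'(\xi)$ and $\kappa$ converge, the last by Lemma 2. A test of level $\alpha$ on $\mathcal R$ satisfies
$$\lim_{d\to0}\limsup_T\ \sup\{\mathbb E_R\phi_T:\operatorname{spec}R\subset I,\ \operatorname{dist}(\nu_R,\nu)\le d\}\le\alpha,$$
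where $\nu_R$ is the spectral measure of $R$ and the distance metrizes weak convergence. Otherwise a diagonal sequence would violate the level. Both bounds therefore hold for $\nu^{(m)}$ up to an error vanishing as $m\to\infty$. Letting $m=m(T)$ grow slowly, and the auxiliary parameters converge slowly, produces sequences in $\mathcal R$ that satisfy the exact bounds.

*Procedures that are not spectral.* Suppose the symbols are circular Gaussian, or $K=0$. Apply the given procedure to $O_1Y_TO_2$, with independent Haar unitary matrices $O_1,O_2$. The result is a spectral procedure. Its performance at $(H_T,R_T)$ is the average of the original performance over the pairs $(O_1H_T,O_2^{\mathsf H}R_TO_2)$, which satisfy the same hypotheses. The bounds thus apply to all procedures. This proves Theorems 2 and 3. ∎

## V. Conclusion and research prospects

With an unknown noise covariance, consistent counting remains possible at the detectability limit and fails at distance of order $1/\log T$ below it. One harmonic measure determines both the detection probability in this window and the best accuracy for the edge.

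The results are asymptotic and involve logarithmic scales, so their value for small arrays remains to be assessed. The converses do not apply to methods that exploit a known array geometry or a Toeplitz noise structure. Non-Gaussian noise is not covered.

## Appendix

### A. Proof of Lemma 1

Take $\Sigma$ diagonal, and let $x_j$ be the columns of $X$. Put $Q=(z-M)^{-1}$, $\hat G=N^{-1}\operatorname{tr}Q$ and $a_j=x_j^{\mathsf H}Qx_j$. Then $\sum_j\sigma_ja_j=N(z\hat G-1)$ and $\partial_{\sigma_j}\Lambda=-a_j$. By the Gaussian Poincaré inequality, the centered versions of $\hat G$, $a_j$ and $\Lambda$ have $L^4$ norms $O_z(T^{-1})$, $O_z(T^{-1/2})$ and $O_z(1)$. Integration by parts gives
$$\mathbb E[a_jF]=\mathbb E[\hat G(1+\sigma_ja_j)F]+\frac1N\mathbb E\sum_i(Qx_j)_i\,\partial_{x_{ij}}F.\tag{14}$$

Take $F=1$ and put $\tilde\zeta=1/\mathbb E\hat G$. This point lies in the same half-plane as $z$, and $|\Im\tilde\zeta|\ge|\Im z|$. We get $\mathbb Ea_j=(\tilde\zeta-\sigma_j)^{-1}+O_z(T^{-3/2})$, and hence $\psi_\Sigma(\tilde\zeta)=z+O_z(T^{-3/2})$. If this error is below $|\Im z|/2$, then $\tilde\zeta\notin\mathcal D_\Sigma$, and inversion gives $\tilde\zeta=\zeta+O_z(T^{-3/2})$. Otherwise $T^{3/2}=O_z(1)$, and the same estimate is trivial. This proves the first two claims.

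Next take $F=\Lambda(z')-\mathbb E\Lambda(z')$, and let $y=\mathbb E[F\operatorname{tr}Q]$. The last term of (14) equals $\sigma_jN^{-1}\mathbb E[a_j(z)-a_j(z')]/(z-z')$. Thus
$$\mathbb E[a_jF]=\frac{y\zeta^2}{N(\zeta-\sigma_j)^2}-\frac{\sigma_j\zeta}{N(1-\Theta)(\zeta-\sigma_j)^2(\zeta'-\sigma_j)}+O_z(T^{-3/2}).$$
Since $\sum_j\sigma_j\mathbb E[a_jF]=zy$, we obtain $\psi_\Sigma'(\zeta)y=\partial_\zeta\Theta/(1-\Theta)+O_z(T^{-1/2})$. This is the third claim.

For the last claim, use the inner product $\langle A,B\rangle=\Re\operatorname{tr}AB^{\mathsf H}$. The function $Z\mapsto\operatorname{tr}g(ZZ^{\mathsf H})$ has gradient of spectral norm at most $C\|g\|_{C^2}$. Passing to the Hermitian dilation of $Z$ gives the same bound for the operator norm of its Hessian. Let $X'$ be an independent copy of $X$ and $X_{(r)}=rX+\sqrt{1-r^2}X'$. The Gaussian covariance identity is
$$\operatorname{Cov}(F_1,F_2)=\frac1{2N}\int_0^1\mathbb E\langle\nabla F_1(X),\nabla F_2(X_{(r)})\rangle\,dr.\tag{15}$$
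For the centered statistic $Z$ of the lemma, it gives $\mathbb E[Ze^{\imath xZ}]=\imath x\mathbb E[\Upsilon e^{\imath xZ}]$ with $\mathbb E\Upsilon=\operatorname{Var}Z$. The Poincaré inequality gives $\operatorname{Var}\Upsilon\le C\|g\|_{C^2}^4/T^2$. Integrating the resulting differential equation for the characteristic function finishes the proof.

### B. Proof of Proposition 1

Here $\mu$, $J$ and $\zeta$ refer to $\bar\Sigma$. Apart from $\mathcal T(f)$, which is linearized in Step 2, the functions of the eigenvalues that enter the statement have Lipschitz constants $T^{o(1)}$. By (2), we may use the eigenvalues of $M$.

*Step 1: location of the eigenvalues.* Integrating (5) from $\bar\Sigma$ to $\Sigma$ and using Lemma 1,
$$\mathbb E\Lambda'(z)=\frac N{\zeta(z)}+\sum_{i\le K}\partial_z\log\frac{\zeta(z)-\ell_i}{\zeta(z)-b}+O_z(T^{-1/2}).\tag{16}$$
Outside $J$, the $i$th term is analytic, except for a pole of residue one at $\psi_T(\ell_i)$ when $\ell_i>\xi_T$. For $g$ supported outside $J$, it follows that
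$$\operatorname{tr}g(M)=\sum_{\ell_i>\xi_T}g(\psi_T(\ell_i))+O_P(T^{-1/2}\|g\|_{C^r}).$$
Here we bounded the variance by $CT^{-1}\mathbb E\operatorname{tr}Mg'(M)^2$ and applied (16) once more.

Take for $g$ indicators smoothed on the scale $T^{-\gamma}$, and recall that $\|M\|\le C$ with probability tending to one. This locates all eigenvalues at distance more than $CT^{-\gamma}$ from $J$. Since $\psi''(\xi)>0$, we also have $\mu([e_T-x,e_T])\ge x^{3/2}/C$ for small $x$. By (16) and the Poincaré inequality, more than $L$ eigenvalues then lie within $T^{-\gamma}$ of $e_T$. This proves the estimate of $\lambda_i$.

At $x=\psi_T(\ell_i\vee\xi_T)+d_T$, the same estimates give $\tilde G(\lambda_i+d_T)=1/\zeta(x)+O_P(T^{-\gamma})$. Since $\zeta(x)=\ell_i\vee\xi_T+O(\sqrt{d_T})$, part 1 follows.

*Step 2: linearization.* Let $\mathcal C$ be the curve at distance $d=(\log T)^{-4A}$ from $J$. Let $\chi$ be a cutoff equal to one within $d/4$ of $J$ and to zero beyond $d/2$. By (4), $\zeta(\mathcal C)$ is within $o((\log T)^{-A})$ of $\mathcal D_T$.

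Put $\Delta=N(\tilde G-1/\zeta)$. By Step 1, on $\mathcal C$ it differs by $O(L/d)$ from $\sum_i\chi(\lambda_i)/(z-\lambda_i)-N/\zeta$. This last function and its derivative have polylogarithmic second moments, by (16) and the Poincaré inequality. Integrating along $\mathcal C$ shows that $\|\Delta\|_{\mathcal C}$ is polylogarithmic with probability tending to one.

The zeros of $\tilde G$ lie inside $\mathcal C$. For $k\ge2$, Lagrange inversion gives
$$\hat r_k=\frac{-1}{2\pi\imath(k-1)}\oint_{\mathcal C}\tilde G^{1-k}dz.$$
The same formula with $1/\zeta$ in place of $\tilde G$ gives $N^{-1}\operatorname{tr}\bar\Sigma^k$. The polynomial $\sum_{k\ge2}f_k\zeta^{k-1}/(k-1)$ has derivative $(f-f_0-f_1\zeta)/\zeta^2$. Because $0\in\mathcal D_T$, its second derivative is polylogarithmic near $\mathcal D_T$. Taylor's formula, together with the exactly linear term $k=1$, yields
$$\mathcal T(f)-\operatorname{tr}f(\bar\Sigma)=\frac1{2\pi\imath}\oint_{\mathcal C}f(\zeta(z))\Delta(z)\,dz+O(T^{-1}\log^CT),$$
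uniformly in $f$. This proves part 2. The integral equals $\sum_iP_f(\tilde\lambda_i)-N\int P_f\,d\mu$, where $P_f$ is the polynomial part of $f(\zeta(z))$ at infinity. By Cauchy's formula, $P_f$ is polylogarithmic within $3d/4$ of $J$.

*Step 3: the mean.* By residues,
$$P_f(x)=\frac1{2\pi\imath}\oint\frac{f(\zeta)\psi_T'(\zeta)}{\psi_T(\zeta)-x}d\zeta=\sum_{\psi_T(\zeta)=x}f(\zeta)-\sum_{\psi_T(\zeta)=\infty}f(\zeta).$$
Suppose $\psi_T$ has $m$ poles. They lie in $I$, and $\psi_T=x$ has $m+1$ solutions. For real $x$, each of the $m-1$ gaps between poles contains one. If $\zeta_1,\zeta_2$ are the other two, then
$$P_f(x)=f(\zeta_1)+f(\zeta_2)+\rho(x),\qquad|\rho(x)|\le[f].\tag{17}$$

Let $Z(f)$ be the centered version of $\operatorname{tr}(\chi P_f)(M)$. By (16), source $i$ contributes to its uncentered mean the amount
$$f(\ell_i)-f(b)-\mathbf 1_{\ell_i>\xi_T}\big((1-\chi)P_f\big)(\psi_T(\ell_i)).$$
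By Step 1, clipping adds $P_f(e_T)-(\chi P_f)(\psi_T(\ell_i\vee\xi_T))+o_P(1)$. By (17), the total is $f^\sharp(\ell_i)+O([f])+o_P(1)$.

*Step 4: the variance.* By Lemma 1, up to $o(1)$, the variance is
$$\frac1{(2\pi\imath)^2}\oint\!\!\oint f(\zeta)f(\zeta')\,\partial_\zeta\partial_{\zeta'}\Gamma\,d\zeta\,d\zeta'=\frac1{2\pi\imath}\oint_{\partial D_T}f'(\zeta)P_f(\psi_T(\zeta))\,d\zeta.$$
The equality uses $(2\pi\imath)^{-1}\oint f(\zeta')\partial_{\zeta'}\Gamma\,d\zeta'=f(\zeta)-P_f(\psi_T(\zeta))$ on large circles, and the fact that $D_T$ contains the poles of $\psi_T$.

At nonreal points of $\partial D_T$, formula (17) holds with $\{\zeta_1,\zeta_2\}=\{\zeta,\bar\zeta\}$. The term $f(\zeta)$ integrates to zero. By Green's formula, the term $f(\bar\zeta)=\overline{f(\zeta)}$ gives $\pi^{-1}\int_{D_T}|f'|^2$. For these values of $x$, each gap contains exactly one solution, and it decreases with $x$. Each $x$ is visited twice along $\partial D_T$. So $\rho\circ\psi_T$ has total variation at most $2\int_I|f'|$ there. An integration by parts bounds its contribution by $\|f\|_{D_T}[f]$, which proves (6).

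### C. Proof of Lemma 2

*Continuity.* Let finite measures $\rho_m$ on $[0,b]$ converge weakly to $c^{-1}t^2\nu(dt)$, and let $I_m\to I$. Let $\omega_m$ be the harmonic measure of $I_m$ in $D_m=\{\int|\zeta-t|^{-2}\rho_m(dt)>1\}$. By lower semicontinuity, $D_m$ eventually contains each compact subset of $D$. It eventually avoids each compact set disjoint from $\overline D\cup[0,b]$.

Start a Brownian motion in $D\setminus I$ near $\xi$. The corresponding component of $D$ has only two real boundary points, and points are polar. So almost surely one of two things happens.

- The path hits an interior point of $I$ before leaving $D$.
- The path first leaves $D$ at a nonreal point, where the boundary is smooth, and immediately visits the complement of $\overline D\cup\mathbb R$.

In both cases the outcome is the same for $(D_m,I_m)$ when $m$ is large. Thus $\omega_m\to\omega$. The boundaries converge analytically near $\xi$, so Schwarz reflection gives convergence of all derivatives there. The same argument applies to the interval $I'$ of Section IV-C.

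*Construction of $q$.* Take $I_m=I$ and $\rho_m=c^{-1}t^2\nu(dt)+m^{-1}\mathbf 1_{[0,b]}dt$. Then $D_m$ is a Jordan domain containing $\mathcal D$. Let $\varphi$ map $D_m\setminus I$ symmetrically onto $\{\varrho<|w|<1\}$, so that $|\varphi|=\varrho^{\omega_m}$. The function
$$g_k(\zeta)=\varphi(\zeta)^k-\frac1{2\pi\imath}\oint\frac{\varphi(t)^k}{\zeta-t}\,dt,$$
with a contour shrinking to $I$, extends analytically to $D_m$. It satisfies $|g_k-\varphi^k|\le C\varrho^k/\operatorname{dist}(\zeta,I)$. By the maximum principle, $\|g_k\|_{\mathcal D}\le1$ and $\|g_k\|_I\le\varrho^{k(1-o(1))}$ for large $k$.

Put $y=k\log(1/\varrho)$ and $q=\zeta^{\lfloor\epsilon y\rfloor}g_k$. Near $\xi$, the function $y^{-1}\log|q|$ tends to $\epsilon\log|\zeta|-\omega_m$ in $C^2$ as $k\to\infty$. The function $\epsilon\log|\zeta|-\omega$ has outward derivative $\kappa+\epsilon/\xi>0$ at $\xi$, and a nondegenerate maximum there along $\partial D$. Both properties persist under symmetric $C^2$-small changes of the function and of the boundary. Away from $\xi$, the modulus $|\zeta|$ stays below $\xi$ by a fixed amount on $\mathcal D$, while $\omega_m(\xi)\to0$.

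Choosing $m$ and then $k$ large, we obtain $|q|<|q(\xi)|$ on $\mathcal D\setminus\{\xi\}$. With $s=(1+\epsilon)/y$, we also have $s\log\|\tilde q\|_I<-1$, and $s\tilde q'(\xi)$ is arbitrarily close to $(1+\epsilon)(\kappa+\epsilon/\xi)$. Decreasing $\epsilon$ gives the stated bound. By Runge's theorem, $q$ may be replaced by a real polynomial.

Finally, for pairs near $(c,\nu)$, the set $\mathcal D$ lies in a small neighborhood of the original one, and its boundary near $\xi$ is analytically close. The same stability argument therefore applies.

### D. Proof of Lemma 4

Fix $u$ and put $\Sigma'=\Sigma_u-t_0$. Let $(B_t)$ be a standard complex Brownian matrix, and set
$$Z_t=X\Sigma'^{1/2}+N^{-1/2}B_t,\qquad 0\le t\le t_0.$$
The spectrum of $Z_{t_0}Z_{t_0}^{\mathsf H}$ has law $\mathbb P_u$. We regard spectral statistics as functions of $Z_t$. Until $\gamma_0$ is chosen in Step 5, the constants $C$ and $\gamma$ do not depend on it.

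*Step 1: covariances at time zero.* By (5) and Lemma 3, the inverse map associated with $\Sigma'$ is $\zeta(z)+O_z(T^{-\gamma})$. Hence we may use $\Gamma$ in Lemma 1, up to the same error. By (11),
$$\Gamma=-\log\Big(1-\frac1{ww'}\Big)+\Gamma_0(w,w'),$$
where $\Gamma_0$ is analytic, with bounded derivatives, on a fixed neighborhood of $|w|=|w'|=1$. Its Fourier coefficients decay exponentially. Thus, for $\epsilon n<k,l\le\log^3T$,
$$\operatorname{Cov}(C_k(Z_0),C_l(Z_0))=k\mathbf 1_{k=l}+O(T^{-\gamma}).\tag{18}$$

Likewise, the main term of $\operatorname{Cov}(C_k,\Lambda(z))$ is an analytic function of $\zeta\notin\overline{D_T}$ that vanishes at infinity and equals $-w^{-k}+O(T^{-\gamma})$ near $\partial D_T$. By (12) and the maximum principle,
$$\operatorname{Cov}(\mathcal L_u,\Lambda(z))=-\mathcal V_u(\zeta(z))+O_z(T^{-\gamma}).$$
Lemma 1 gives the same expression for $\partial_u\mathbb E\Lambda(z)$. To replace the inverse map of $\Sigma'$ by $\zeta$ in that expression, note that (12) makes $\mathcal V_u'$ polylogarithmic within $1/(C\log T)$ of the exterior of $D_T$. If the two maps differ by more than this distance, then $T=O_z(1)$ and the estimate is trivial. Therefore, at time zero,
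$$\partial_u\mathbb E\Lambda(z)-\operatorname{Cov}(\mathcal L_u,\Lambda(z))=O_z(T^{-\gamma}).\tag{19}$$

*Step 2: a direction of differentiation.* With $X_{(r)}$ as in (15), put
$$\Xi=X\,\partial_u\Sigma'^{1/2}-\frac1{2N}\int_0^1\nabla\mathcal L_u(X_{(r)}\Sigma'^{1/2})\,\Sigma'\,dr,$$
and write $\partial_\Xi F=\langle\nabla F,\Xi\rangle$. For smooth $F$, (15) gives
$$\mathbb E\,\partial_\Xi F(Z_0)=\partial_u\mathbb EF(Z_0)-\operatorname{Cov}(F(Z_0),\mathcal L_u(Z_0)).\tag{20}$$
We have $\sum_j\dot\sigma_j^2\le CT^{1-\epsilon}$. The derivative bounds of Appendix A and the Poincaré inequality in $(X,X',B_t)$ then give
$$\mathbb E\|\Xi\|_F^4\le CT^{2-2\epsilon},\qquad \operatorname{Var}\big(\partial_\Xi\operatorname{tr}g(Z_tZ_t^{\mathsf H})\big)\le CT^{-\epsilon}\|g\|_{C^2}^2.\tag{21}$$

*Step 3: transport in time.* Let $\vartheta(t,z)=\mathbb E\,\partial_\Xi\Lambda(z)$, evaluated at $Z_t$. By (19) and (20), $\vartheta(0,z)=O_z(T^{-\gamma})$. The generator $N^{-1}\sum\partial_{Z_{ij}}\partial_{\bar Z_{ij}}$ sends $\Lambda$ to $-N\hat G(z\hat G+c_T^{-1}-1)$, and it commutes with $\partial_\Xi$. Using $\operatorname{Var}\hat G=O_z(T^{-2})$ and (21), we get
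$$\partial_t\vartheta+\big(2z\mathbb E\hat G+c_T^{-1}-1\big)\partial_z\vartheta=O_z(T^{-\epsilon/2}).$$
In the upper half-plane, $\Im(z\hat G)\le0$. So backward characteristics move away from the real axis, with speed at most $C(1+1/\Im z)$. Hence $\vartheta(t,z)=O_z(T^{-\gamma})$ for $t\le t_0$. Together with (21), this gives
$$\mathbb E\big|\partial_\Xi\operatorname{tr}g(Z_tZ_t^{\mathsf H})\big|^2\le T^{-\gamma}\|g\|_{C^r}^2.\tag{22}$$

*Step 4: from smooth statistics to individual singular values.* The $\min(N,T)$ singular values $s_i$ of $Z_t$ remain positive and distinct. They are the strong solution of the Laguerre system [27]
$$ds=\frac{d\beta}{\sqrt{2N}}-\nabla\mathcal H(s)\,dt,\qquad \mathcal H=-\frac1{2N}\Big[\big(|N-T|+\tfrac12\big)\sum_i\log s_i+\sum_{i<j}\log|s_i^2-s_j^2|\Big].$$
Here the $\beta_i=\sqrt{2N}\int\langle\nabla s_i,dZ\rangle$ are independent Brownian motions.

Since $\partial_\Xi$ commutes with the generator, the vector $\partial_\Xi s$ has drift $-\nabla^2\mathcal H(s)\,\partial_\Xi s$. Its martingale part is orthogonal to $\beta$. Indeed $\nabla^2s_i(\Xi,\nabla s_j)=0$, because moving along $\nabla s_j$ leaves the singular vectors unchanged. Let $y(t)=\mathbb E[\partial_\Xi s(t)\mid X,X',\beta]$. Stop when some $s_i$ or some gap becomes small, and apply the martingale representation theorem. This gives $y'=-\nabla^2\mathcal H(s)y$, and therefore
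$$\frac d{dt}|y|^2\le-\frac1N\sum_{i<j}\frac{(y_i-y_j)^2}{(s_i-s_j)^2},\qquad|y|\le\|\Xi\|_F.\tag{23}$$

Now $Z_t$ has the law of $X(\Sigma'+t)^{1/2}$. Clip the eigenvalues of $\Sigma'+t$ at $b$. The representation (11) holds for the clipped matrix; write $[s_-^2,s_+^2]$ for its interval $J_+$. The density of its measure $\mu$ is $\Im\zeta/(\pi|\zeta|^2)$. By (11), $\Im\zeta\asymp\sqrt{(x-s_-^2)(s_+^2-x)}$. Taking the imaginary part of $\psi(\zeta)/\zeta$ shows that $|\zeta|^2\asymp x$. So the singular value density is at least $C^{-1}\sqrt{(s-s_-)(s_+-s)}$, also when $c=1$. The clipped eigenvalues were below the critical point, so the sum in (16) has no pole outside this $J_+$.

Let $\eta=T^{-\gamma_0}$. Choose $O(1/\eta)$ smooth bumps $0\le g_m\le1$, of width and spacing of order $\eta$, filling $[s_-+\eta,s_++\eta]$. For small $\gamma_0$, outside an event of probability $e^{-T^\gamma}$,
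$$s_i\in[s_--\eta,s_++\eta]\ \text{ for all }i,\qquad n_m:=\sum_jg_m(s_j)\ge N\eta^{3/2}/C\ \text{ for all }m.$$
The first assertion follows from (16) as in Step 1 of Appendix B, after removing the $(N-T)_+$ zero eigenvalues, and from Gaussian concentration of the extreme singular values. The second follows from (16) and Gaussian concentration of $n_m$.

For the bump $m$ nearest to $s_i$, Jensen's inequality gives
$$y_i^2\le\frac2{n_m^2}\Big(\sum_jg_m(s_j)y_j\Big)^2+\frac2{n_m}\sum_jg_m(s_j)(y_i-y_j)^2.$$
Summing over $i$ and using (23), we obtain on the good event
$$|y|^2\le\frac C{N\eta^3}\sum_m\Big(\sum_jg_m(s_j)y_j\Big)^2-C\eta^{1/2}\frac d{dt}|y|^2.$$
Each inner sum is a conditional expectation of $\partial_\Xi\operatorname{tr}g(Z_tZ_t^{\mathsf H})$, where $g(s^2)=-\int_s^\infty g_m$. Taking expectations, (21), (22) and Grönwall's inequality give
$$N\,\mathbb E|y(t_0/2)|^2\le CT^2\exp(-t_0\eta^{-1/2}/C)+\eta^{-C}T^{-\gamma}.\tag{24}$$

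*Step 5: conclusion.* Recall that $t_0=\eta^{1/4}$. Choose $\gamma_0$ so small that the right side of (24), divided by $t_0$, is at most a negative power of $T$.

Let $\phi$ be a bounded measurable function of the singular values, and put $\bar\phi(Z)=\mathbb E\phi(Z+N^{-1/2}B_{t_0/2})$. This function is smooth and depends only on the singular values. Differentiating the Gaussian density gives $\mathbb E\|\nabla\bar\phi(Z_{t_0/2})\|_F^2\le4Nt_0^{-1}\mathbb E_u\phi^2$. Apply (20) to $F(Z_0)=\mathbb E[\phi(Z_{t_0})\mid Z_0]$. Then
$$\big|\partial_u\mathbb E_u\phi-\operatorname{Cov}(\phi(Z_{t_0}),\mathcal L_u(Z_0))\big|=\big|\mathbb E[y(t_0/2)\cdot\nabla_s\bar\phi]\big|\le T^{-\gamma}\|\phi\|_{L^2(\mathbb P_u)}.$$

The Poincaré inequality and the Hessian bound of Appendix A give $\operatorname{Var}(\mathcal L_{u'}(Z_{t_0})-\mathcal L_{u'}(Z_0))\le t_0\log^CT$ for every $u'$. We may therefore replace $\mathcal L_u(Z_0)$ by $\mathcal L_u(Z_{t_0})$. Duality in $L^2(\mathbb P_u)$ gives the estimate of the score, and (18) gives the covariance formula. ∎
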